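\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,cite,hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{coro}[tm]{Corollary}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{rk}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Arbitrary global dynamics in a two-stage structured diffusive population model in temporally constant environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a persistent population in the two-stage (juvenile-adult) reaction-diffusion model must settle at a unique steady state when the environment does not change in time. The answer is negative on every bounded smooth domain and for every pair of diffusion rates. In dimension two or higher, every vector field on a ball that points inward on the boundary is, up to an arbitrarily small error, the entire long-time dynamics of the model for suitable smooth coefficients: all positive solutions converge exponentially to solutions on an invariant copy of the ball. One inter-stage competition term suffices. In every dimension, including one, every flow on a closed manifold occurs approximately on a locally attracting invariant manifold. Thus any number of stable steady states and stable cycles can coexist with a strange attractor. In the opposite direction, for fixed coefficients the positive steady state is unique and globally attracting as soon as one of the two stages diffuses slowly.
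\end{abstract}

\section{Introduction}

An unstructured population that diffuses and grows logistically in a bounded habitat has a simple fate. However heterogeneous the habitat is, the population either dies out or approaches a unique positive steady state \cite{CC}. In many species, juveniles and adults move differently and compete with each other. This paper determines how much of the logistic picture survives when the two stages are distinguished.

We study the system
\begin{equation}\label{model}
\begin{cases}
\partial_tu_1=d_1\Delta u_1+r(x)u_2-s(x)u_1-(a(x)+b(x)u_1+c(x)u_2)u_1 & x\in\Omega,\ t>0,\\
\partial_tu_2=d_2\Delta u_2+s(x)u_1-(e(x)+f(x)u_2+g(x)u_1)u_2 & x\in\Omega,\ t>0,\\
\partial_{\vec n}u_1=\partial_{\vec n}u_2=0 & x\in\partial\Omega,\ t>0,
\end{cases}
\end{equation}
in a bounded smooth domain $\Omega\subset\R^n$. Juveniles have density $u_1$, diffusion rate $d_1>0$, death rate $a$ and maturation rate $s$. Adults have density $u_2$, diffusion rate $d_2>0$, death rate $e$ and fecundity $r$. Competition within a stage is measured by $b$ and $f$, and competition between the stages by $c$ and $g$.

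Persistence is well understood \cite{BZ,CCM,CCS,GDS}. Let $\lambda_*$ be the principal eigenvalue of the linearization at zero. The population dies out if $\lambda_*\le0$. If $\lambda_*>0$, it persists and there is a positive steady state. Uniqueness and stability are harder, because \eqref{model} does not preserve order at high densities. Gueguezo, Doumat\`e and Salako \cite{GDS}, who also allow time-periodic coefficients, single out this question. They prove \cite[Theorem 2.5]{GDS} that a positive steady state $(U,V)$ attracts all positive solutions if
\begin{equation}\label{coop}
cU\le r\quad\text{and}\quad gV\le s\qquad\text{on }\bar\Omega .
\end{equation}
They verify \eqref{coop} when $c$ and $g$ are small, when $c/r$ and $g/s$ are constant, and when both diffusion rates are small. In particular, the model with constant coefficients always has a globally attracting steady state.

We show that no general result of this kind is possible. For $n\ge2$, the global dynamics of \eqref{model} can be prescribed up to a small error (Theorem \ref{TH1}). For all $n\ge1$, the same is true of the dynamics on a locally attracting manifold (Theorem \ref{TH2}). The domain and the diffusion rates are arbitrary in both theorems. We also improve the small-diffusion theorem of \cite{GDS}: one slow stage is enough for global attraction, whatever the diffusion rate of the other (Theorem \ref{TH3}).

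The realization of vector fields in parabolic equations goes back to Pol\'a\v cik; see \cite{Pol}. Prizzi and Rybakowski \cite{PR} used large potentials to carry such constructions to arbitrary domains, and we borrow that device. Vakulenko \cite{V1,V2} realized arbitrary structurally stable dynamics in reaction-diffusion systems with suitably chosen kinetics or external sources. For competitive and Lotka--Volterra ordinary differential equations, see \cite{Smale,KV}. These results do not cover \eqref{model}, which has no sources and whose coefficients all have prescribed signs. The closest recent work is by Lou and Xin \cite{LX}. They use localized modes and a prescribed $3\times3$ matrix to obtain a Hopf bifurcation in a heterogeneous predator-prey system.

Our construction confines juveniles and adults to two different families of corridors. This splits the species into many subpopulations, which interact where the corridors cross. If $n\ge2$, every pair can be made to interact. On an interval only neighbors interact in this construction, and we prove that nearest-neighbor interactions already produce arbitrary dynamics.

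Section \ref{sec2} contains the definitions and the statements. Section \ref{sec3} proves the realization theorems, and Section \ref{sec4} proves Theorem \ref{TH3}.

\section{Notations, Definitions and Main Results}\label{sec2}

\subsection{Notations and Definitions}

Let $E=[C(\bar\Omega)]^2$ with the maximum norm. We write $E^+$ for the cone of nonnegative pairs and $E^{++}$ for its interior. The solution of \eqref{model} with initial value $\bu_0$ is $\bu(t;\bu_0)$. A vector all of whose entries are $1$ is denoted by $\one$. We use two sets of assumptions.

\medskip
\noindent{\bf (A1)} The coefficients are nonnegative and H\"older continuous on $\bar\Omega$, and $r,s,b,f$ are strictly positive.

\smallskip
\noindent{\bf (A2)} In addition to {\bf (A1)}, all coefficients belong to $C^\infty(\bar\Omega)$, and $a,e$ are strictly positive.
\medskip

Under {\bf (A1)}, a solution with $\bu_0\in E^+\setminus\{0\}$ is global and bounded, and lies in $E^{++}$ for $t>0$.

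Let $M$ be a compact manifold, possibly with boundary. Let $\tilde X$ be a $C^k$ vector field on $M$, $k\ge1$, pointing strictly inward on $\partial M$. We say that \eqref{model} \emph{realizes $\tilde X$ on $W$} if $W$ is the image of a $C^k$ embedding $\iota:M\to E^{++}$ and there are $\tau,t_*,C,\gamma>0$ such that:
\begin{itemize}
\item[(a)] $t\mapsto\iota(\xi(t/\tau))$ solves \eqref{model} whenever $\xi'=\tilde X(\xi)$;
\item[(b)] for each $\bu_0$ close enough to $W$ there is a solution $\bu^*(t)\in W$, $t\ge t_*$, with
\[
\|\bu(t;\bu_0)-\bu^*(t)\|\le C\ee^{-\gamma t}\operatorname{dist}(\bu_0,W),\qquad t\ge t_*.
\]
\end{itemize}
By (b) and continuous dependence, an asymptotically stable compact invariant set of $\tilde X$ is then asymptotically stable for \eqref{model}. Also $\lambda_*>0$, since otherwise every solution would tend to zero \cite[Theorem 2.1]{GDS}.

\subsection{Main Results}

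The first theorem describes all nonnegative solutions.

\begin{tm}\label{TH1}
Let $n\ge2$, and fix $\Omega$ and $d_1,d_2>0$. Let $X$ be a smooth vector field on a closed ball in $\R^m$, $m\ge1$, pointing strictly inward on the boundary. For all $k\ge1$ and $\eps>0$ there are coefficients satisfying {\bf (A2)}, with $g\equiv0$, such that:
\begin{itemize}
\item[\rm(i)] system \eqref{model} realizes, on some $W$, a vector field $\tilde X$ with $\|\tilde X-X\|_{C^k}<\eps$;
\item[\rm(ii)] for every $\bu_0\in E^+\setminus\{0\}$ there is a solution $\bu^*(t)\in W$, defined for large $t$, such that $\|\bu(t;\bu_0)-\bu^*(t)\|\to0$ exponentially as $t\to\infty$.
\end{itemize}
The same holds with $c\equiv0$ in place of $g\equiv0$.
\end{tm}

One cannot remove both $c$ and $g$, because \eqref{coop} would then hold. The next theorem includes one-dimensional habitats.

\begin{tm}\label{TH2}
Let $n\ge1$, and fix $\Omega$ and $d_1,d_2>0$. Let $X$ be a smooth vector field on a closed manifold $M$. For all $k\ge1$ and $\eps>0$ there are coefficients satisfying {\bf (A2)} for which \eqref{model} realizes a vector field $\tilde X$ on $M$ with $\|\tilde X-X\|_{C^k}<\eps$.
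\end{tm}

Structurally stable behavior is unaffected by the error $\eps$. Here are some examples.

\begin{coro}\label{Cor}
Fix $\Omega$ and $d_1,d_2>0$. Each of the following occurs for some coefficients satisfying {\bf (A2)}.
\begin{itemize}
\item[\rm(i)] For a prescribed $\ell\ge1$, there are simultaneously $\ell$ asymptotically stable positive steady states, $\ell$ asymptotically stable nonconstant positive periodic orbits, and an attractor with positive topological entropy.
\item[\rm(ii)] If $n\ge2$: there is exactly one positive steady state, it is unstable, and all positive solutions that do not converge to it approach one stable periodic orbit.
\end{itemize}
\end{coro}

Our last result fixes the coefficients and varies the diffusion rates.

\begin{tm}\label{TH3}
Assume {\bf (A1)}. There is $d_*>0$ such that, whenever $\min\{d_1,d_2\}<d_*$ and $\lambda_*>0$, system \eqref{model} has exactly one positive steady state, and $\bu(t;\bu_0)$ converges to it in $E$ for every $\bu_0\in E^+\setminus\{0\}$.
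\end{tm}

In \cite[Theorem 2.11]{GDS} this conclusion is obtained when $\max\{d_1,d_2\}$ is small and $e>0$. Corollary \ref{Cor} shows that $d_*$ must depend on the coefficients.

\begin{rk}\rm
The coefficients in Theorems \ref{TH1} and \ref{TH2} are strongly heterogeneous, and we do not estimate how much heterogeneity is needed. For $n=1$ our construction uses both $c$ and $g$, and we prove only local attraction.
\end{rk}

\section{Proofs of the Realization Results}\label{sec3}

In this section $\Omega$, $d_1$ and $d_2$ are fixed. We reach the target field through several singular limits. The following definition lets us compose them and construct an invariant manifold only once, at the end.

A \emph{system} is either \eqref{model} under {\bf (A2)}, viewed as a local semiflow on $E$, or a smooth differential equation on an open subset of a Euclidean space. Let $X$ be a smooth vector field on an open set $O\subset\R^m$, with local flow $X^t$. Let $K\subset O$ be compact, and let $I\subset(0,\infty)$ be a compact interval such that $X^t$ is defined on $K$ for $t\in I$. A system with local semiflow $S_t$ is an \emph{$\eps$-model of $X$ of order $k$ on $I\times K$} if
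\begin{equation}\label{close}
\big\|\Theta^{-1}S_{\tau t}\Theta(\xi,\eta)-(X^t\xi,0)\big\|_{C^k(I\times K\times B_Y)}<\eps .
\end{equation}
Here $\tau>0$, $Y$ is some Banach space with closed unit ball $B_Y$, and the \emph{chart} $\Theta$ is a diffeomorphism from $\R^m\times Y$ onto $E$ or onto the Euclidean space in question. The maps $\Theta^{\pm1}$ and their derivatives are required to be bounded on bounded sets. In the case of \eqref{model} we also require
\begin{equation}\label{pos}
\Theta(K\times\{0\})\subset E^+,\qquad 0\notin\Theta(K\times B_Y).
\end{equation}
We call $X$ a \emph{limit} of a class of systems if the class contains such a model for all $K,I,k,\eps$.

\emph{A limit of limits is a limit.} Indeed, let a vector field $Z$ be a model of $X$, with data $\tau_1,Y_1,\Theta_1$. Take a sufficiently accurate model of $Z$ on $\tau_1I\times\Theta_1(K\times B_{Y_1})$, with data $\tau_2,Y_2,\Theta_2$. By the chain rule it is a model of $X$ with $\tau=\tau_1\tau_2$, $Y=Y_1\times Y_2$ (maximum norm) and chart $\Theta_2(\Theta_1(\xi,\eta_1),\eta_2)$. Convergence of vector fields in $C^\infty_{\rm loc}(O)$ gives the simplest limits, with $Y=\{0\}$. The next two lemmas give the others.

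\begin{lem}\label{Tik}
Consider $\xi'=F(\xi,w,\delta)$, $\delta w'=G(\xi,w,\delta)$ in finite dimensions, with $F,G$ smooth up to $\delta=0$. Suppose that $H$ is smooth on $O$, that $G(\xi,H(\xi),0)=0$, and that the eigenvalues of $D_wG(\xi,H(\xi),0)$ have negative real parts. Then $F(\xi,H(\xi),0)$ is a limit of these systems as $\delta\downarrow0$. Near the orbits concerned, the chart is $(\xi,H(\xi)+\rho\eta)$ with $\rho>0$ independent of $\delta$.
\end{lem}

\begin{proof}
Put $\eta=w-H(\xi)$, and cut $H$ off away from a compact set containing the relevant orbits. Fenichel's theorem \cite{Fen79,Jones} gives a change of coordinates near $\eta=0$, of any prescribed finite smoothness in $(\xi,\eta,\delta)$ and equal to the identity at $\delta=0$, after which
\[
\xi'=\tilde F(\xi,\delta),\qquad \delta\eta'=\Gamma(\xi,\eta,\delta)\eta .
\]
Here $\tilde F(\xi,0)=F(\xi,H(\xi),0)$ and $\Gamma(\xi,0,0)=D_wG(\xi,H(\xi),0)$. The first equation depends regularly on $\delta$. For small $|\eta(0)|$, the function $\eta(t)$ and its derivatives of order at most $k$ in time and initial data are $O(\delta^{-C}\ee^{-t/(C\delta)})$. This gives \eqref{close}.
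\end{proof}

\begin{lem}\label{mild}
Let $T_j(t)$ be operators on $E$ that extend holomorphically to the sector $|\arg t|<\pi/4$, with norms bounded uniformly in $j$ on bounded parts of the sector. Suppose that $T_j(t)\to T(t)$ in operator norm for each $t>0$. Let $F_j\to F$ be continuous polynomial maps of $E$ of degree at most two, converging uniformly on bounded sets. Suppose that the solutions of
\[
\bu(t)=T(t)\bu_0+\int_0^tT(t-t')F(\bu(t'))\,dt'
\]
exist and are uniformly bounded on $(0,t_1]$ for $\bu_0$ in a bounded set $\mathcal B$. Then the solutions $\bu_j$ of the equations with $T_j,F_j$ exist for large $j$, and $\bu_j\to\bu$ in $C^k([t_0,t_1]\times\mathcal B)$ for all $k$ and $t_0>0$.
\end{lem}

\begin{proof}
By Vitali's theorem and Cauchy's estimates, each $t^i\partial_t^iT_j(t)$ is uniformly bounded on $(0,t_1]$ and converges locally uniformly there. For $t\in[t_0,t_1]$, the function $U_j(\sigma)=\bu_j(t\sigma)$ solves
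\[
U_j(\sigma)=T_j(t\sigma)\bu_0+t\int_0^\sigma T_j(t(\sigma-\sigma'))F_j(U_j(\sigma'))\,d\sigma',\qquad0<\sigma\le1,
\]
in which $(t,\bu_0)$ are parameters. The kernel $T_j(t\sigma)$ and its first $k$ derivatives in $t$ differ from their limits by at most $\rho_j(\sigma)$, where the $\rho_j$ are uniformly bounded and tend to zero pointwise, hence in $L^1(0,1)$.

Let $C_0$ bound $\mathcal B$. As long as $\|U_j\|\le\sup\|U\|+C_0\sup_{j,\sigma}\rho_j+1$, Gronwall's inequality gives $\|U_j(\sigma)-U(\sigma)\|\le C_0\rho_j(\sigma)+o(1)$. So for large $j$ both bounds hold up to $\sigma=1$. Each derivative of $U_j$ in the parameters solves a linear Volterra equation whose data involve only the kernels and lower derivatives. By induction, Gronwall's inequality and dominated convergence, it is bounded and converges for each $\sigma>0$, uniformly in the parameters. Take $\sigma=1$.
\end{proof}

We next pass from a model to an invariant manifold, by a version of Hadamard's graph transform.

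\begin{lem}\label{graph}
Let $N\subset O$ be the compact closure of a smooth open set, with $X$ pointing strictly inward on $\partial N$, and let $k\ge1$. There are $K$, $I$ and $C$ with the following property. If $\eps$ is small and \eqref{model} is an $\eps$-model of $X$ of order $k+2$ on $I\times K$, then \eqref{model} realizes on some $W$ a field $\tilde X$ with $\|\tilde X-X\|_{C^k(N)}\le C\eps$. Moreover, every solution that enters $\Theta(N\times B_Y)$ converges exponentially to a solution in $W$.
\end{lem}

\begin{proof}
After multiplying $X$ by a small constant, we may assume that $N_t:=X^{-t}(N)$ is defined for $t\le5$. Then $N_{t'}\subset\operatorname{int}N_t$ for $t'<t$. Take $K=N_5$ and $I=[1,5]$, and write $S_t$ for $\Theta^{-1}S_{\tau t}\Theta$.

{\bf Step 1: an initial graph.} Choose a smooth $\theta:N_3\to[1,5]$ with $\theta=4-t$ on $\partial N_t$ for $0\le t\le3$. The map
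\[
N_3\ni\xi\mapsto S_{\theta(\xi)}(X^{-\theta(\xi)}\xi,0)
\]
is $O(\eps)$-close to $\xi\mapsto(\xi,0)$ in $C^{k+2}$. So the part of its image over $N_2$ is the graph of a function $\sigma_0$ of norm $O(\eps)$. Put $\Gamma=\partial N_4\times\{0\}$, and call the part of this graph over $N_2\setminus N_{1/4}$ the \emph{collar}. Each point of the collar is $S_tp$ for some $p\in\Gamma$ and $t\in[3/2,4]$. Conversely, the collar contains $S_t\Gamma$ for $t\in[5/2,7/2]$.

{\bf Step 2: iteration.} Let $\mathcal S$ be the set of $\sigma\in C^{k+2}(N_2,Y)$ of norm at most one whose graph contains the collar and is mapped into $E^+$ by $\Theta$. By \eqref{pos}, $\sigma_0\in\mathcal S$. For $\sigma\in\mathcal S$, the set $S_1(\operatorname{graph}\sigma)$ is the graph of a function of $C^{k+2}$ norm $O(\eps)$, over a set between $N_{3/4}$ and $N_{5/4}$. Its points that are not over $N_{1/4}$ are images of collar points $S_tp$ with $t<3$, so they belong to the collar. Hence its union with the collar is the graph of some $\mathcal T\sigma\in\mathcal S$ of norm $O(\eps)$.

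Since $\|D_\eta S_1\|\le\eps$, comparison with $S_1(\xi,\sigma(\xi))$ gives
\begin{equation}\label{contr}
|\eta'-\mathcal T\sigma(\xi')|\le C\eps|\eta-\sigma(\xi)|\qquad\text{if }(\xi,\eta)\in N_2\times B_Y,\quad(\xi',\eta')=S_1(\xi,\eta).
\end{equation}
Thus $\mathcal T$ contracts the supremum norm. The iterates $\mathcal T^j\sigma_0$ converge uniformly, and by interpolation in $C^{k+1}$, to a function $\sigma$ of norm $O(\eps)$. Its graph $\mathcal G$ is the union of $S_1\mathcal G$ and the collar, and \eqref{contr} holds with $\mathcal T\sigma=\sigma$.

{\bf Step 3: invariance in continuous time.} Let $q\in\mathcal G$ and $t\in[1,2]$. Follow $q$ backward in $\mathcal G$ under $S_1$. If this orbit reaches the collar, then $S_tq\in S_{t'}\Gamma$ for some $t'\ge5/2$, so $S_tq\in\mathcal G$. Otherwise $q=S_jq_j$ with $q_j\in\mathcal G$ for every $j$. By \eqref{contr}, $S_tq=S_j(S_tq_j)$ is then within $2(C\eps)^j$ of $\mathcal G$, so again $S_tq\in\mathcal G$. Hence solutions starting in $S_1\mathcal G$ remain in $\mathcal G$.

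Let $\Psi_t(\xi)$ be the first component of $S_t(\xi,\sigma(\xi))$. Over $N_{3/4}$, the motion on $\mathcal G$ is generated by
\[
\tilde X=(\partial_t\Psi_t)|_{t=1}\circ\Psi_1^{-1}.
\]
This field is $O(\eps)$-close to $X$ in $C^k$, so it points inward on $\partial N$ and $\partial N_{1/2}$. Put $\iota(\xi)=\Theta(\xi,\sigma(\xi))$ and $W=\iota(N)$. By \eqref{pos}, each point of $W$ is the value at a positive time of a solution starting in $E^+\setminus\{0\}$. So $W\subset E^{++}$, and (a) holds.

{\bf Step 4: attraction.} Let $(\xi_0,\eta_0)\in N_{1/2}\times B_Y$, $(\xi_j,\eta_j)=S_j(\xi_0,\eta_0)$ and $\delta=|\eta_0-\sigma(\xi_0)|$. Then $\xi_j\in N_{-1/4}$ for $j\ge1$, and
\[
|\eta_j-\sigma(\xi_j)|\le(C\eps)^j\delta,\qquad|\xi_{j+1}-\tilde X^1\xi_j|\le(C\eps)^{j+1}\delta .
\]
Extend $\tilde X$ from $N_{1/2}$ to $\R^m$ with a Lipschitz constant independent of $\eps$. Summing a geometric series shows that $\tilde X^{-j}\xi_j$ converges to a point $\xi_*$, and that $|\xi_j-\tilde X^j\xi_*|\le C(C\eps)^{j+1}\delta$. In particular $\tilde X^1\xi_*\in N$. The maps $S_t$, $1\le t\le2$, are uniformly Lipschitz, so the estimate extends to all real $t\ge2$. Near $W$, $\delta$ is at most a constant times the distance to $W$. This proves (b) and the last assertion.
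\end{proof}

The link between \eqref{model} and finite dimensions is the class of mutation-competition systems
\begin{equation}\label{MC}
z_i'=\sum_jp_{ij}z_j-z_i\sum_jq_{ij}z_j,\qquad p_{ij}\ge0\ \ (i\ne j),\quad p_{ii}\in\R,\quad q_{ij}\ge0,
\end{equation}
considered on the open positive orthant; see \cite{Gir} for this class. We call \eqref{MC} \emph{tridiagonal} if $p_{ij}=q_{ij}=0$ for $|i-j|>1$.

\begin{prop}\label{red}
If $n\ge2$, every system \eqref{MC} is a limit of systems \eqref{model} with $g\equiv0$, and also of systems \eqref{model} with $c\equiv0$. For every $n\ge1$, every tridiagonal system \eqref{MC} is a limit of systems \eqref{model}.
\end{prop}

\begin{proof}
By a preliminary approximation we may assume that all $q_{ii}>0$.

{\bf Step 1: the corridors.} We choose open rectangular boxes $J_i,A_i$ with closures in $\Omega$. The $\bar J_i$ are pairwise disjoint, so are the $\bar A_i$, and $J_i\cap A_i\ne\emptyset$. To each ordered pair $i\ne j$ with $(p_{ij},q_{ij})\ne(0,0)$ we assign either type I, which requires $J_i\cap A_j\ne\emptyset$, or type II, which requires $A_i\cap J_j\ne\emptyset$.

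If $n\ge2$, take slabs in a small cube, the $J_i$ orthogonal to the $x_1$-axis and the $A_i$ orthogonal to the $x_2$-axis. Then all pairs may be given type I, or all type II. In the tridiagonal case take slabs which, after an affine change of $x_1$, are
\[
J_i=\{2i<x_1<2i+\tfrac32\},\qquad A_i=\{2i+1<x_1<2i+\tfrac52\}.
\]
Then $(i+1,i)$ has type I and $(i,i+1)$ has type II.

{\bf Step 2: neutral modes.} Fix nonzero $\omega_i\in C_c^\infty(J_i\cap A_i)$ with $\omega_i\ge0$. For $\rho>0$, consider
\[
\mathcal L_i\bu=\big(d_1\Delta u_1-(1+\omega_i)u_1+\rho\omega_iu_2,\ \ d_2\Delta u_2-u_2+\omega_iu_1\big)
\]
on $L^2(J_i)\times L^2(A_i)$, with Dirichlet conditions. In the variables $(u_1,\sqrt\rho\,u_2)$ this operator is self-adjoint, with coupling coefficient $\sqrt\rho\,\omega_i$. Its largest eigenvalue is continuous in $\rho$, negative for small $\rho$, and unbounded as $\rho\to\infty$. Choose $\rho=\rho_i$ so that it is zero. The operator is cooperative and irreducible. Hence this eigenvalue is simple, with an eigenfunction $\Phi_i=(\phi_i,\psi_i)$ whose components are positive in $J_i$ and $A_i$. Extended by zero, $\Phi_i$ lies in $E^+$. Normalize it so that $\Pi_i\Phi_i=1$, where
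\[
\Pi_i\bu=\int_\Omega(\phi_iu_1+\rho_i\psi_iu_2),\qquad\Pi\bu=\sum_i(\Pi_i\bu)\Phi_i .
\]
Put $s_0=\sum\omega_i$ and $r_0=\sum\rho_i\omega_i$.

{\bf Step 3: interactions.} Choose smooth $a_1,e_1$ equal to $-p_{ii}$ on $J_i$ and $A_i$, respectively. Choose smooth positive $b_1,f_1$ equal on these sets to $\beta_i:=q_{ii}/\int(\phi_i^3+\rho_i\psi_i^3)$. Let $r_1,c_1$ be sums of nonnegative bump functions supported in the sets $J_i\cap A_j$ of type I. Let $s_1,g_1$ be such sums for the sets $A_i\cap J_j$ of type II. Normalize the bumps by
\[
\int r_1\phi_i\psi_j=p_{ij},\quad\int c_1\phi_i^2\psi_j=q_{ij}\quad\text{(type I)},\qquad
\rho_i\!\int s_1\psi_i\phi_j=p_{ij},\quad\rho_i\!\int g_1\psi_i^2\phi_j=q_{ij}\quad\text{(type II)}.
\]
Define
\[
\mathcal F(\bu)=\big(r_1u_2-(a_1+b_1u_1+c_1u_2)u_1,\ \ s_1u_1-(e_1+f_1u_2+g_1u_1)u_2\big).
\]
Since the boxes in each family are disjoint, $\Pi_i\mathcal F(\sum_jz_j\Phi_j)$ is exactly the right side of \eqref{MC}.

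Take smooth $\chi_1,\chi_2\ge0$ whose zero sets are $\bigcup\bar J_i$ and $\bigcup\bar A_i$. The coefficients of \eqref{model} will be
\begin{equation}\label{coef}
\begin{gathered}
r=r_0+\mu r_1+\kappa^{-1},\qquad s=s_0+\mu s_1+\kappa^{-1},\qquad(b,c,f,g)=\mu(b_1,c_1,f_1,g_1),\\
a=1+\kappa\chi_1+\mu(a_1-s_1)-\kappa^{-1},\qquad e=1+\kappa\chi_2+\mu e_1 .
\end{gathered}
\end{equation}
They satisfy {\bf (A2)} for small $\mu>0$ and large $\kappa$. If all pairs have type I, then $g\equiv0$. If all have type II, then $c\equiv0$.

{\bf Step 4: the two limits.} Let $T_\kappa(t)$ be the diagonal Neumann semigroup generated by $d_l\Delta-1-\kappa\chi_l$, $l=1,2$. Its kernels are dominated by those for $\kappa=0$, so they obey a Gaussian bound independent of $\kappa$. For nonpositive self-adjoint generators, such a bound extends to $|\arg t|<\pi/4$ with constants depending only on the original ones \cite[Theorem 3.4.8]{Davies}, \cite{Ouh}. Thus the $T_\kappa$ are uniformly bounded on $E$ in that sector.

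Let $T_\infty(t)$ be the corresponding Dirichlet semigroup on $\bigcup J_i$ and $\bigcup A_i$, applied to restrictions and extended by zero. The Feynman--Kac formula shows that $T_\kappa(t)\ge T_\infty(t)$ and that $T_\kappa(t)\one$ decreases pointwise to $T_\infty(t)\one$. Here we use that a Brownian path leaves a closed box immediately after reaching its boundary. The limit is continuous, so by Dini's theorem
\[
\|T_\kappa(t)-T_\infty(t)\|=\|T_\kappa(t)\one-T_\infty(t)\one\|\to0,\qquad t>0.
\]
The terms of \eqref{model} not included in $T_\kappa$ are $(r_0u_2-s_0u_1,s_0u_1)+\mu\mathcal F(\bu)+\kappa^{-1}(u_2,u_1)$. So the limit equation of Lemma \ref{mild}, as $\kappa\to\infty$, can be written as
\begin{equation}\label{dir}
\bu(t)=T(t)\bu_0+\mu\int_0^tT(t-t')\mathcal F(\bu(t'))\,dt',
\end{equation}
where $T$ is generated by $\bigoplus\mathcal L_i$.

As a bounded perturbation of $T_\infty$, the family $T$ is holomorphic and bounded on $E$ in the part $|t|\le1$ of the sector. Also $T(1/2)$ maps $L^2$ into $E$. The spectral theorem therefore shows that $T$ is bounded in the whole sector and that $T(t)\to\Pi$ in norm as $t\to\infty$. Rescale time in \eqref{dir} and apply Lemma \ref{mild} to $T(t/\mu)$ as $\mu\to0$. The limit equation is $\bu(t)=\Pi\bu_0+\int_0^t\Pi\mathcal F(\bu)$, which is \eqref{MC}. Its nonnegative solutions are global.

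Consequently, let $\mathcal B\subset E$ be a bounded set on which all $\Pi_i\ge0$, and let $z(t)$ solve \eqref{MC} with $z_i(0)=\Pi_i\bu_0$. For all $k$ and all compact intervals $I\subset(0,\infty)$,
\begin{equation}\label{conv}
\lim_{\mu\to0}\limsup_{\kappa\to\infty}\Big\|\bu(t/\mu;\bu_0)-\sum_iz_i(t)\Phi_i\Big\|_{C^k(I\times\mathcal B)}=0 .
\end{equation}
This gives \eqref{close} and \eqref{pos} with $Y=\ker\Pi$ and $\Theta(z,\eta)=\sum z_i\Phi_i+\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{TH1}}

\begin{proof}[Proof of Theorem \ref{TH1}]
{\bf Step 1: a rational approximation of $X$.} Identify the ball with $N=\{|\xi-\one|\le1/2\}\subset(0,\infty)^m$. Using a cutoff, extend $X$ to $[0,\infty)^m$ so that $X_i=1-\xi_i^2$ outside a small neighborhood of $N$ and, for some $\varrho<1/2$ and $\gamma_0>0$,
\begin{equation}\label{inw}
(\xi-\one)\cdot X(\xi)\le-\gamma_0\qquad\text{if }|\xi-\one|\ge\varrho .
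\end{equation}
Write $X_i=1+\xi_i(G_i(\xi)-\xi_i)$, with $G_i\in C_c^\infty((0,\infty)^m)$.

In the variable $y=\xi/(1+\sum\xi_i)$, each $G_i$ is smooth on the closed simplex $\{y\ge0,\ \sum y_i\le1\}$. The functions $h_\alpha=(1+\alpha\cdot y)^{-1}$, $\alpha\in[0,\infty)^m$, span a dense subspace of $C^k$ of this simplex, because their $\alpha$-derivatives at $0$ give all monomials. Both $h_\alpha$ and $1-h_\alpha$ have the form
\[
H(\xi)=\frac{l(1,\xi)}{\tilde l(1,\xi)},
\]
where $l,\tilde l$ are linear forms in $(z_0,\xi)$ with nonnegative coefficients, and $\tilde l\ge\max\{l,z_0\}$ on the orthant. Writing $h_\alpha=1-(1-h_\alpha)$ where necessary, we can approximate $G_i$, uniformly on the orthant and in $C^k(N)$, by
\[
\lambda_i-\sum_j\gamma_{ij}H_j(\xi),\qquad\lambda_i\in\R,\quad\gamma_{ij}\ge0,
\]
with finitely many $H_j=l_j(1,\cdot)/\tilde l_j(1,\cdot)$. Inequality \eqref{inw} survives with a smaller $\gamma_0$, since the terms $-\xi_i^2$ dominate at infinity. So we may assume that the $G_i$ have exactly this form.

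{\bf Step 2: a mutation-competition system.} For $\delta>0$ consider
\begin{equation}\label{ode}
\delta z_0'=z_0(1-z_0),\qquad\xi_i'=z_0+\xi_i\Big(\lambda_i-\xi_i-\sum_j\gamma_{ij}w_j\Big),\qquad\delta w_j'=l_j(z_0,\xi)-\tilde l_j(z_0,\xi)w_j-\delta w_j^2 .
\end{equation}
This has the form \eqref{MC}, with all $q_{ii}>0$, $p_{00}>0$, and $q_{0j}=0$ for $j\ne0$. At $z_0=1$, $w_j=H_j(\xi)$, the fast Jacobian is triangular with negative diagonal. By Lemma \ref{Tik}, $X$ is a limit of \eqref{ode} as $\delta\to0$, with a chart $\Theta_1$ independent of $\delta$.

Take any nonnegative solution of \eqref{ode} with $z_0(0)>0$. Then $z_0\to1$, $\limsup w_j\le1$ and $\limsup(|\xi|+|\xi'|)\le C$, where $C$ depends neither on the solution nor on $\delta$. For large $t$, the difference $\eta_j=w_j-H_j(\xi)$ therefore satisfies
\[
\delta\eta_j'=-\tilde l_j(1,\xi)\eta_j+O(|z_0-1|)+O(\delta).
\]
Hence $\limsup|\eta_j|\le C\delta$, and eventually $\xi'=X(\xi)+O(\delta)$. By \eqref{inw}, for small $\delta$ every such solution eventually remains in the open set $\mathcal U=\Theta_1(\operatorname{int}(N\times B_{Y_1}))$.

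Fix a small $\delta$ and define coefficients by \eqref{coef}, with all pairs of type I or all of type II. For small $\mu$ and then large $\kappa$, Lemma \ref{graph} gives (i). Let $\Theta$ be the composite chart. To prove (ii), we must show that every nontrivial nonnegative solution enters $\Theta(N\times B_Y)$.

{\bf Step 3: bounds independent of $\mu$ and $\kappa$.} Since $q_{0j}=0$ for $j\neq0$, we have $c=0$ on $J_0$ and $g=0$ on $A_0$. So on these boxes $\bu$ is a supersolution of the cooperative Dirichlet problem
\[
\partial_t\mathbf v=\mathcal L_0\mathbf v+\mu p_{00}\mathbf v-\mu\beta_0(v_1^2,v_2^2).
\]
The function $\zeta(t)\Phi_0$ is a subsolution if $\zeta>0$ and $\zeta'=\mu\zeta(p_{00}-\beta_0\|\Phi_0\|\zeta)$. As $\bu(1;\bu_0)\in E^{++}$, comparison gives
\begin{equation}\label{low}
\Pi_0\bu(t;\bu_0)\ge\zeta_*:=\frac{p_{00}}{2\beta_0\|\Phi_0\|}\qquad\text{for large }t .
\end{equation}

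Let $\bar S_t$ be the semiflow on $E^+$ obtained by replacing $c$ and $g$ by zero. It is monotone, it dominates the solutions of \eqref{model}, and $\bar S_t(\lambda\bu_0)\le\lambda\bar S_t\bu_0$ for $\lambda\ge1$. It satisfies \eqref{conv}, with the off-diagonal $q_{ij}$ replaced by zero. For that differential equation, $\Sigma=\sum z_i$ obeys $\Sigma'\le C\Sigma-\Sigma^2/C$. So there is $R$ such that all its nonnegative solutions satisfy $\|\sum z_i(1)\Phi_i\|\le R/4$. By \eqref{conv}, $\bar S_{1/\mu}(R\one)\le R\one/2$ for small $\mu$ and large $\kappa$. Then $\bar S_{1/\mu}(\lambda R\one)\le\lambda R\one/2$ for all $\lambda\ge1$. Iterating, we get $\bu(j/\mu;\bu_0)\le R\one$ for all large integers $j$. With \eqref{low}, every nontrivial nonnegative solution enters
\[
\mathcal B=\{\bu\in E:\ 0\le\bu\le R\one,\ \Pi_0\bu\ge\zeta_*\}.
\]

{\bf Step 4: conclusion.} The set $\mathcal B$ does not depend on $\mu$ or $\kappa$. The vectors $(\Pi_i\bu)_i$, $\bu\in\mathcal B$, lie in a compact subset of $\{z\ge0,\ z_0>0\}$. By Step 2 and compactness, there are $t_1>1$ and a compact $\mathcal U_0\subset\mathcal U$ such that each solution of \eqref{ode} with these data visits $\mathcal U_0$ at some time in $[1,t_1]$. Apply \eqref{conv} on $[1,t_1]\times\mathcal B$. For small $\mu$ and large $\kappa$, each solution of \eqref{model} starting in $\mathcal B$ enters $\Theta(N\times B_Y)$. Lemma \ref{graph} now gives (ii).
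\end{proof}

\subsection{Proofs of Theorem \ref{TH2} and Corollary \ref{Cor}}

By Proposition \ref{red}, we may work with tridiagonal systems. We first obtain from them the \emph{chains}
\begin{equation}\label{chain}
\nu_jy_j'=y_{j-1}-y_j,\qquad\nu_jw_j'=w_{j+1}-w_j+h_j(y_j)\quad(1\le j\le L),\qquad y_0=w_1,\quad w_{L+1}=0,
\end{equation}
where $\nu_j>0$ and the $h_j$ are polynomials. A signal travels outward along the $y_j$ and returns along the $w_j$. The return signal will be the small difference between two almost identical halves of a tridiagonal system, which removes all sign restrictions.

\begin{lem}\label{mirror}
Every chain \eqref{chain} is a limit of tridiagonal systems \eqref{MC}.
\end{lem}

\begin{proof}
{\bf Step 1.} Let $\nu_0,\dots,\nu_L>0$, $\alpha_j\in\R$, $\theta_0=0$ and $(-1)^j\theta_j\ge0$. On the set where all $1+\theta_jy_j>0$, consider
\begin{equation}\label{pre}
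\begin{aligned}
\nu_0y_0'&=w_1-y_0,\qquad\qquad\nu_jy_j'=(1+\theta_jy_j)(y_{j-1}-y_j),\\
\nu_jw_j'&=\theta_jw_j(y_{j-1}-y_j)+(1+\theta_jy_j)(w_{j+1}-w_j)+\alpha_j(1+\theta_{j-1}y_{j-1}),
\end{aligned}
\end{equation}
for $1\le j\le L$, with $w_{L+1}=0$. We show that \eqref{pre} is a limit of tridiagonal systems. By approximation, assume $\theta_j\ne0$ for $j\ge1$. Write $\alpha_j=\alpha_j^+-\alpha_j^-$ with $\theta_j\alpha_j^\pm\ge0$. For $\beta>0$ introduce variables $z_{-L},\dots,z_L$ by
\[
z_0=1+\beta^{L+1}y_0,\qquad z_{\pm j}=1+\theta_jy_j^\pm\quad(1\le j\le L),
\]
and put $y_0^\pm=y_0$, $y_{L+1}^\pm=0$. Let them evolve by
\begin{align*}
\nu_0z_0'&=z_0(1-z_0)+\beta|\theta_1|^{-1}(z_{-1}-z_0z_1),\\
\nu_j(y_j^\pm)'&=z_{\pm j}\,(y_{j-1}^\pm-y_j^\pm+\beta y_{j+1}^\pm)+\beta^{L+1-j}\alpha_j^\pm z_{\pm(j-1)} .
\end{align*}
The numbers $\beta^{L+1},\theta_1,\dots,\theta_L$ alternate in sign. Multiplying the second equation by $\theta_j$, we see that this is a tridiagonal system \eqref{MC}.

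Use the affine coordinates $y_0$, $y_j=y_j^-$ and $w_j=\beta^{j-L-1}(y_j^+-y_j^-)$, and put $w_0=0$. Then
\begin{align*}
\nu_0y_0'&=w_1-z_0y_0-\beta|\theta_1|^{-1}z_1y_0,\\
\nu_jw_j'&=\theta_jw_j(y_{j-1}-y_j+\beta y_{j+1})+z_j(\beta w_{j-1}-w_j+w_{j+1})+\alpha_j^+z_{j-1}-\alpha_j^-z_{-(j-1)} .
\end{align*}
As $\beta\to0$, these equations and those for $y_j^-$ converge to \eqref{pre} in $C^\infty_{\rm loc}$.

{\bf Step 2.} On any compact interval, polynomials are $C^\infty$ limits of linear combinations of the functions $(1+\theta y)^{-1}$ with small $\theta\ge0$, as one sees by differentiating in $\theta$ at $0$. So it suffices to obtain \eqref{chain} when each $h_j$ is such a combination, on the set where the denominators are positive.

Take a longer system \eqref{pre} with $\theta_j=\alpha_j=0$ for odd $j$. Divide its indices $j\ge1$ into consecutive blocks of even length, one block for each cell of \eqref{chain}. Give the first index of a block the time constant of that cell. Give all other indices, including $0$, the time constant $\delta$. Let the even indices of the block carry the terms $\alpha/(1+\theta y)$ of the cell's function $h$.

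At the equilibrium of the fast equations, $y_0=w_1$, the $y_j$ agree within each block, and $w_j=w_{j+1}+\alpha_j/(1+\theta_jy_j)$ for every fast index $j\ge1$. The reduced system is therefore \eqref{chain}. List the fast $y_j$ in increasing order, followed by the fast $w_j$ in decreasing order. The fast Jacobian is then triangular, with diagonal entries $-(1+\theta_jy_j)<0$. Lemma \ref{Tik} completes the proof.
\end{proof}

Each $h_j$ depends on only one variable. The next lemma shows that a long chain can nevertheless produce any polynomial in a signal and its derivatives. Let $D$ be the formal time derivative on polynomials in $y,y',y'',\dots$. The \emph{weight} of a monomial is the total number of derivatives in it. Given $\sigma_1,\sigma_2,\ldots>0$, define the formal series
\[
H_0=1,\qquad H_j(\zeta)=\prod_{i\le j}(1+\sigma_i\zeta)^{-1}.
\]

\begin{lem}\label{span}
Given $\bar k,\bar l\ge1$, there are $\sigma_1,\dots,\sigma_L>0$ such that, modulo terms of weight greater than $\bar k$, every monomial of degree $l\in\{1,\dots,\bar l\}$ is a linear combination of
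\[
H_j(D)\big[(H_j(D)y)^l\big],\qquad1\le j\le L .
\]
\end{lem}

\begin{proof}
Send $y^{(i_1)}\cdots y^{(i_l)}$ to the average of $\zeta_1^{i_1}\cdots\zeta_l^{i_l}$ over all permutations of the variables. This identifies homogeneous differential polynomials of degree $l$ with symmetric polynomials in $l$ variables, and weight with degree. We work in the finite-dimensional quotient by terms of degree greater than $\bar k$. Let $\pi_i=\zeta_1^i+\dots+\zeta_l^i$. If $\log H(\zeta)=\sum t_i\zeta^i$, then $H(D)[(H(D)y)^l]$ corresponds to
\begin{equation}\label{symb}
H(\pi_1)H(\zeta_1)\cdots H(\zeta_l)=\exp\Big(\sum_{i\le\bar k}t_i(\pi_1^i+\pi_i)\Big).
\end{equation}

Suppose that the $\sigma$'s chosen so far fail for some $l$. Then a nonzero linear functional $\Lambda$ annihilates all the elements of degree $l$ obtained so far. Append $\bar k$ further positive numbers $\sigma$. For the last series $H$, this adds $(-1)^ii^{-1}\sum\sigma^i$ to $t_i$. By the Vandermonde determinant, the resulting vectors $(t_1,\dots,t_{\bar k})$ fill a set with nonempty interior.

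If $\Lambda$ annihilated \eqref{symb} for all these vectors, it would annihilate every Taylor coefficient in $t$, that is, every monomial in the $\pi_1^i+\pi_i$. These elements generate the algebra of symmetric polynomials, so $\Lambda$ would be zero. Hence some choice enlarges the span. Appending terms never shrinks any of the spans, so the process ends after finitely many steps.
\end{proof}

\begin{lem}\label{scalar}
For every smooth $Q:\R^m\to\R$, the equation $y^{(m)}=Q(y,\dots,y^{(m-1)})$, viewed as a vector field on $\R^m$, is a limit of chains \eqref{chain}.
\end{lem}

\begin{proof}
We may assume that $Q$ is a polynomial. Let $\bar k,\bar l\ge1$ bound the weights and degrees of its monomials, and take $L_0\ge m$ with $2L_0\ge\bar k+2$. The equation is a limit, as $\nu\to0$, of
\begin{equation}\label{high}
(1+\nu D/2)^m(1+\nu D)^{2(L_0-m)}D^my=Q(y,\dots,y^{(m-1)}).
\end{equation}
This follows from Lemma \ref{Tik} with fast variables $(\nu D)^iy^{(m)}$, $0\le i<2L_0-m$; the fast eigenvalues lie in $\{-1,-2\}$. So we fix $\nu$ and obtain \eqref{high} from a chain made of a head and a tail.

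The head has $L_0$ cells, with $\nu_j=\nu$ and $h_j(y_j)=\lambda_jy_j$. Put $y=y_{L_0}$ and $\mathcal D=1+\nu D$. Then $y_j=\mathcal D^{L_0-j}y$, $w_1=\mathcal D^{L_0}y$ and $w_{j+1}=\mathcal Dw_j-\lambda_jy_j$. So $\xi=(y,\dots,y^{(2L_0-1)})$ is a linear system of coordinates for the head, and its equations amount to
\[
\Big(\mathcal D^{2L_0}-\sum_{j=1}^{L_0}\lambda_j\mathcal D^{2(L_0-j)}\Big)y=w_{L_0+1}.
\]
Choose the $\lambda_j$ so that the operator on the left is $(\mathcal D^2-1)^m\mathcal D^{2(L_0-m)}$. This is $(2\nu)^m$ times the operator in \eqref{high}. It remains to make $w_{L_0+1}$ approach $(2\nu)^mQ$.

Take $\sigma_1,\dots,\sigma_L$ from Lemma \ref{span}. Replacing $D$ by $\delta D$ there multiplies a monomial of weight $i$ by $\delta^i$. Multiply the identity for each monomial of $Q$ by $\delta^{\bar k-i}$ and add; constants are reproduced since $H_j(0)=1$. We obtain polynomials $\hat h_j(\delta,y)$ such that
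\begin{equation}\label{match}
\sum_{j=1}^LH_j(\delta D)\,\hat h_j\big(\delta,H_j(\delta D)y\big)\equiv\delta^{\bar k}(2\nu)^mQ\pmod{\delta^{\bar k+1}} .
\end{equation}
The tail has $L$ cells, with time constants $\delta\sigma_j$ and functions $\delta^{-\bar k}\hat h_j(\delta,\cdot)$. Call its variables $\hat y_j,\hat w_j$, so that $\hat y_0=y$ and $\hat w_1=w_{L_0+1}$. Let $y_j^*$ and $w_j^*$ be the Taylor polynomials of degree $\bar k$ in $\delta$ of
\[
H_j(\delta D)y\qquad\text{and}\qquad\sum_{i\ge j}\frac{H_i}{H_{j-1}}(\delta D)\,\hat h_i\big(\delta,H_i(\delta D)y\big).
\]
They involve only $y,\dots,y^{(\bar k)}$. Since $\bar k+1\le2L_0-1$, they and their time derivatives are polynomials in $(\delta,\xi)$. Modulo $\delta^{\bar k+1}$,
\[
(1+\delta\sigma_jD)y_j^*\equiv y_{j-1}^*,\qquad(1+\delta\sigma_jD)w_j^*\equiv w_{j+1}^*+\hat h_j(\delta,y_j^*).
\]
Make the global polynomial change of variables $\hat y_j=y_j^*+\delta^{\bar k}\eta_j$, $\hat w_j=\delta^{-\bar k}w_j^*+\tilde\eta_j$. The tail becomes
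\[
\delta\sigma_j\eta_j'=\eta_{j-1}-\eta_j+O(\delta),\qquad\delta\sigma_j\tilde\eta_j'=\tilde\eta_{j+1}-\tilde\eta_j+\partial_y\hat h_j(0,y)\eta_j+O(\delta),
\]
where $\eta_0=\tilde\eta_{L+1}=0$ and each $O(\delta)$ is $\delta$ times a polynomial in $(\delta,\xi,\eta)$. By \eqref{match}, $\hat w_1=(2\nu)^mQ+\tilde\eta_1$. The fast Jacobian is triangular with negative diagonal, so Lemma \ref{Tik} yields \eqref{high}.
\end{proof}

It remains to place a given flow in a scalar equation as an attractor. We combine the embedding theorem of Takens with the weighted Gramian feedback of control theory; for the latter see \cite{Kom}.

\begin{lem}\label{embed}
Let $X$ be a smooth vector field on a closed manifold $M$. After an arbitrarily $C^k$-small change of $X$, there is an embedding $M\subset\R^m$ with the following property. For every $\omega>0$ there is a smooth $Q$ such that $Z(\xi)=(\xi_2,\dots,\xi_m,Q(\xi))$ equals $X$ on $M$, and the linearized flow of $Z$ on the normal bundle $\R^m/TM$ is $O(\ee^{-\omega t})$ for $t\ge0$.
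\end{lem}

\begin{proof}
Let $m=2\dim M+1$. For a generic pair consisting of a vector field $X$ and a function $h$, the map $(h,Xh,X(Xh),\dots)$ formed by $h$ and its first $m-1$ derivatives along $X$ embeds $M$ in $\R^m$ \cite[Theorem 3]{Takens}. Identify $M$ with its image. Let $Q_0$ be a smooth extension to $\R^m$ of the $m$-th derivative of $h$ along $X$. The corresponding field $Z_0$ equals $X$ on $M$.

Let $\mathcal N_p$ be the space of covectors annihilating $T_pM$. Along the orbit of $p\in M$, the adjoint variational equation of $Z_0$ preserves this bundle and reads
\begin{equation}\label{adj}
\lambda_i'=-\lambda_{i-1}-\lambda_m\,\partial_iQ_0\quad(1\le i\le m),\qquad\lambda_0=0 .
\end{equation}
For $\lambda\in\mathcal N_p$, let $\lambda(t)$ be the solution with $\lambda(0)=\lambda$, and define a quadratic form by
\[
G_p(\lambda,\lambda)=\int_0^1\vartheta(t)\lambda_m(t)^2\,dt,\qquad\vartheta(t)=(1-t)\ee^{-2\omega t}.
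\]
If $\lambda_m\equiv0$, then \eqref{adj} gives successively $\lambda_{m-1}\equiv\dots\equiv\lambda_1\equiv0$. So $G$ is a smooth metric on $\mathcal N$. Along a solution of \eqref{adj}, its value at time $t$ is $\int_t^{t+1}\vartheta(t'-t)\lambda_m(t')^2dt'$. Since $-\vartheta'\ge2\omega\vartheta$,
\[
\frac d{dt}G(\lambda,\lambda)\ge2\omega G(\lambda,\lambda)-\lambda_m^2 .
\]
Define $\lambda^p\in\mathcal N_p$ by $G_p(\lambda^p,\lambda)=-\lambda_m/2$ for all $\lambda\in\mathcal N_p$. Using a tubular neighborhood, choose a smooth $Q_1$ that vanishes on $M$ and has $dQ_1(p)=\lambda^p$. Put $Q=Q_0+Q_1$. This adds $-\lambda_m\lambda^p$ to the right side of \eqref{adj}, and hence $\lambda_m^2$ to the derivative of $G(\lambda,\lambda)$. So for $Z$ the $G$-norm of every conormal vector grows at least like $\ee^{\omega t}$. The assertion follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
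Apply Lemma \ref{embed} with $\omega$ larger than $k+2$ times a bound for the exponential rates of the tangent flow of $X$. Then $M$ is an attracting $(k+2)$-normally hyperbolic manifold of $Z$. A sublevel set of a smooth Lyapunov function gives a compact neighborhood $N$ of $M$ on whose boundary $Z$ points strictly inward.

By Lemmas \ref{scalar} and \ref{mirror} and Proposition \ref{red}, $Z$ is a limit of systems \eqref{model}. By Lemma \ref{graph}, system \eqref{model} realizes fields $\tilde Z$ arbitrarily close to $Z$ in $C^{k+2}(N)$. The persistence theorem for normally hyperbolic manifolds \cite{Fen71,HPS} gives an invariant manifold $\tilde M$ of $\tilde Z$ that is $C^{k+1}$-close to $M$. Each nearby orbit approaches an orbit in $\tilde M$ exponentially, with a constant proportional to its initial distance from $\tilde M$. Let $\tilde X$ be the pullback of $\tilde Z|_{\tilde M}$ to $M$; it is $C^k$-close to $X$. Composing the two embeddings gives (a), and combining the two attraction estimates gives (b).
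\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
(i) On the three-sphere choose a vector field that has, in disjoint regions, $\ell$ hyperbolic sinks, $\ell$ hyperbolic attracting cycles and a suspended Plykin attractor. These sets persist under $C^1$-small perturbations, up to orbit equivalence, and the last one has positive entropy. Apply Theorem \ref{TH2}.

(ii) Apply Theorem \ref{TH1} to $X(\xi)=(1-4|\xi|^2)\xi+(-\xi_2,\xi_1)$ on the unit disk. Every $C^1$-close field has exactly one zero, which is a source, and one stable cycle that attracts all other points. By Theorem \ref{TH1}(ii), every positive steady state lies in $W$, and every positive solution has the limit set of an orbit in $W$.
\end{proof}

\section{Proof of Theorem \ref{TH3}}\label{sec4}

Here the coefficients are fixed and satisfy {\bf (A1)}. We write $(u,v)$ for $(u_1,u_2)$ and put $\alpha=a+s$. The estimates below use only $\alpha\ge0$. They therefore remain valid when $(u,d_1,r,\alpha,b,c)$ and $(v,d_2,s,e,f,g)$ are exchanged.

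Dropping the terms with $\alpha,e,c,g$ and comparing with a spatially constant supersolution shows that every nonnegative solution eventually satisfies
\[
u,v\le R_0:=1+\frac{\max\{\|r\|_\infty,\|s\|_\infty\}}{\min\{\min b,\min f\}} .
\]
For $v>0$, let $w(x,v)$ be the positive root of $(r-cw)v=(\alpha+bw)w$; this function is also used in \cite{GDS}. It is continuous, and $r-cw>0$.

\begin{lem}\label{half}
There are $\delta,d_0>0$ such that, if $d_1<d_0$, every nonnegative solution eventually satisfies $r-cu\ge\delta$, whatever $d_2$ is. Likewise, $s-gv\ge\delta$ eventually if $d_2<d_0$.
\end{lem}

\begin{proof}
Choose $\bar u\in C^2(\bar\Omega)$ with $\partial_{\vec n}\bar u=0$ and $\bar u>w(\cdot,R_0)$, so close to $w(\cdot,R_0)$ that $r-c\bar u\ge2\delta$ for some $\delta>0$. Then $(r-c\bar u)v-(\alpha+b\bar u)\bar u$ has a negative upper bound for $0\le v\le R_0$. For small $d_1$ and large $t$, it follows that
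\[
\partial_t(u-\bar u)\le d_1\Delta(u-\bar u)-\big(\alpha+cv+b(u+\bar u)\big)(u-\bar u).
\]
Hence $(u-\bar u)_+\to0$ uniformly. The second assertion is symmetric.
\end{proof}

This gives only one of the inequalities in \eqref{coop}. In place of the other we use a Lyapunov functional. It modifies the relative entropy weighted by the steady state that was used for competition systems in \cite{NSW}.

\begin{proof}[Proof of Theorem \ref{TH3}]
Suppose that the conclusion fails along a sequence of diffusion rates with $\lambda_*>0$ and $\min\{d_1,d_2\}\to0$. By symmetry, assume $d_1\to0$. For each term choose a positive steady state $(U,V)$, which exists by \cite[Theorem 2.4]{GDS}. We show that far along a subsequence it attracts all of $E^+\setminus\{0\}$. It is then unique, which is a contradiction.

{\bf Step 1: convergence of the steady states.} By \cite[Theorem 2.5]{GDS}, each $(U,V)$ violates \eqref{coop}. Lemma \ref{half} gives $r-cU\ge\delta$, so $gV>s$ somewhere. Hence $\max V$ is bounded away from zero, and $d_2\ge d_0$ by the same lemma. Thus $\Delta V$ is bounded, and along a subsequence $V\to V_\infty\not\equiv0$ in $C^1(\bar\Omega)$. The limit is a nonnegative weak Neumann supersolution of $-\Delta+C$ for some constant $C$, so $V_\infty>0$ on $\bar\Omega$.

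Put $U_\infty=w(\cdot,V_\infty)>0$. Positive $C^2$ Neumann functions strictly above or below $U_\infty$ are, far along the sequence, super- or subsolutions of the equation for $U$. Its reaction term is strictly decreasing in $U$. Therefore $U\to U_\infty$ uniformly.

{\bf Step 2: the functional.} Let $(u,v)$ be a positive solution and put $p=u/U$, $q=v/V$. From now on $t$ is large, and $C$ is independent of the solution and of the term of the sequence. Then $p,q\le C$, and
\begin{align*}
U^2\partial_tp&=d_1\nabla\cdot(U^2\nabla p)+UV(r-cUp)(q-p)-U^2(bU+cV)p(p-1),\\
V^2\partial_tq&=d_2\nabla\cdot(V^2\nabla q)+sUV(p-q)-V^2q\big(fV(q-1)+gU(p-1)\big).
\end{align*}
Given a small $\eps>0$, choose smooth positive functions $\tilde r,\tilde s,\tilde c,\tilde g$ uniformly within $\eps$ of $r,s,cU_\infty,gV_\infty$, respectively. Define
\[
h(x,p)=\frac{(p-1)(\tilde s/p+\tilde g)}{\tilde r-\tilde cp},\qquad
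\mathcal E(t)=\int_\Omega\Big(U^2\int_1^ph(x,p')\,dp'+V^2(q-1-\ln q)\Big)dx .
\]
Far along the sequence, Lemma \ref{half} gives $\tilde r-\tilde cp'\ge\delta/2$ for all $p'$ between $1$ and $p(t,x)$. So $\mathcal E$ is well defined and nonnegative. Moreover,
\begin{gather*}
\partial_ph=\frac{\tilde s\,[\tilde r-\tilde c+\tilde c(p-1)^2]}{p^2(\tilde r-\tilde cp)^2}+\frac{\tilde g(\tilde r-\tilde c)}{(\tilde r-\tilde cp)^2}\ge\frac1{Cp^2},\qquad|\nabla_xh|\le C_\eps\frac{|p-1|}p,\\
\big|(r-cUp)h-(p-1)(s/p+gV)\big|\le C\eps\frac{|p-1|}p ,
\end{gather*}
where $C$ does not depend on $\eps$.

{\bf Step 3: decay.} Multiply the equations for $p$ and $q$ by $h$ and $1-1/q$, add, and integrate. The term with $d_2$ is nonpositive. By Young's inequality, the term with $d_1$ satisfies
\[
-d_1\int U^2\big(\partial_ph\,|\nabla p|^2+\nabla_xh\cdot\nabla p\big)\le C_\eps d_1\int(p-1)^2 .
\]
The coupling terms combine through the identities
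\begin{align*}
sUV\big[(1-1/p)(q-p)+(1-1/q)(p-q)\big]&=-sUV\frac{(p-q)^2}{pq},\\
gUV^2\big[(p-1)(q-p)-(p-1)(q-1)\big]&=-gUV^2(p-1)^2 .
\end{align*}
The remaining terms are $-fV^3(q-1)^2$ and $-U^2(bU+cV)p(p-1)h\le-(p-1)^2/C$. With
\[
\mathcal R=\frac{(p-q)^2}{pq}+(p-1)^2+(q-1)^2,
\]
we obtain
\[
\mathcal E'\le\Big(C_\eps d_1-\frac1C\Big)\int\mathcal R+C\eps\int\frac{|p-1||q-p|}p .
\]
The last integrand is at most $4\mathcal R$. For $p\ge1/2$ this follows from Young's inequality. For $p<1/2$ and $q\le2p$, the integrand is at most $1\le4(p-1)^2$. For $p<1/2$ and $q>2p$, it is at most $2(q-p)^2/(pq)$.

Fix $\eps$ small, and then go far enough along the sequence. We get $\mathcal E'\le-C^{-1}\int\mathcal R$ for large $t$. Hence $\|u-U\|_{L^2}^2+\|v-V\|_{L^2}^2$ is integrable in time. By parabolic regularity, $(u,v)$ is uniformly continuous on $[1,\infty)\times\bar\Omega$. Therefore $(u,v)\to(U,V)$ uniformly, as required.
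\end{proof}

\end{document}
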